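\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\wcP}{\widehat{\mathcal P}}
\newcommand{\wwcP}{\widehat{\widehat{\mathcal P}}}
\newcommand{\Psym}{{\mathcal P}_{\rm sym}^n}
\newcommand{\wPsym}{(\widehat{\mathcal P})_{\rm sym}^n}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bbP}{\bar{\mathbf P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wt}{{\rm wt}}
\newcommand{\supp}{{\rm supp}}
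\newcommand{\comp}{{\rm comp}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\down}{{\downarrow}}

\title{Dual Partitions of Finite Abelian Groups\\ via a Single Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Gluesing-Luerssen proved that the dual of a symmetrized product partition is the symmetrized product of the dual
partition, provided that $\{0\}$ is a block.
A proof of a few lines is given.
It consists of computing one Fourier transform, which is a monic polynomial in one variable, and reading off the
multiplicities of its roots.
Short proofs are also given for her reflexivity criterion and for her classification of the poset partitions whose dual
comes from the dual poset, the latter in the stronger form due to Xu, Kan, and Han.

\section{Introduction}\label{S-Intro}

A MacWilliams identity computes the distribution of a dual code over the blocks of one partition from the distribution
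of the code over the blocks of another.
Suitable pairs of partitions were described by Delsarte~\cite{Del73} and Camion~\cite{Cam98} through association
schemes, and by Zinoviev and Ericson~\cite{ZiEr96,ZiEr09} through the Fourier transform.
Byrne et al.~\cite{BGO07} attached a dual partition~$\wcP$ to an arbitrary partition~$\cP$, and
Gluesing-Luerssen~\cite{GL} developed this notion into a theory for additive codes.

Most enumerators in coding theory record how many entries of a word fall into each block of a partition~$\cP$ of the
alphabet~$G$.
They belong to the symmetrized partition~$\Psym$ of~$G^n$.
The central structural result of~\cite{GL}, Theorem~4.4 there, determines the dual of this partition:
\[
   \widehat{\Psym}=\wPsym\quad\text{whenever $\{0\}$ is a block of }\cP.
\]
For partitions that equal their bidual, called reflexive, this goes back to~\cite{Del73,Cam98}.
The easier of the two refinement relations also appears in Ravagnani~\cite[Prop.~10]{Rav}, and the theorem is applied
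to codes over chain rings by Bariffi et al.~\cite{BCW}.
The only proof of the full statement that we know of is the one in the appendix of~\cite{GL}.
It treats the two refinement relations separately and relies on the corresponding theorem for product partitions.
It expands the character sums over the symmetric group, corrects for stabilizers, recognizes elementary multi-symmetric
polynomials, and finally uses unique factorization in several variables.

The main purpose of this paper is a simpler proof of this theorem in its full generality; see Theorem~\ref{T-Symm}.
We keep the closing idea of~\cite{GL}, which is to compare two products of linear forms, and dispense with the steps
leading up to it.
The product arises at once as the Fourier transform of a single map, as it does in the classical proofs of MacWilliams
identities~\cite[Ch.~5]{MS77}.
If the block~$\{0\}$ is given a variable of its own, the product is monic in that variable.
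Both refinement relations then come from the fact that a polynomial over a field determines its roots and their
multiplicities.

We treat the other two principal results of~\cite{GL} as well.
In Section~\ref{S-Refl} the reflexivity criterion is read off from one matrix identity.
In Section~\ref{S-Poset} we classify the reflexive poset partitions, again by means of a single Fourier transform.
Only the orthogonality relations for characters are assumed, and the proof of Theorem~\ref{T-Symm} uses nothing beyond
the definitions and Remark~\ref{R-Label}.
The theorems are all known, and our contribution lies in the proofs.
Theorem numbers and comparisons concerning~\cite{GL} refer to its arXiv version of April 2013.

\section{Dual Partitions and Labelings}\label{S-Prep}

In this section we fix notation and describe the dual partition by the values of one map.

Let~$G$ be a finite abelian group, written additively, with character group~$\hat G$ and principal character~$\veps$.
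We put $\inner{\chi,g}:=\chi(g)$ and identify~$G$ with the character group of~$\hat G$.
The characters of $G_1\times\dots\times G_n$ are the tuples $\chi=(\chi_1,\dots,\chi_n)$ with $\chi_i\in\hat G_i$, acting by
$\inner{\chi,g}=\prod_i\inner{\chi_i,g_i}$.
For a subgroup $\cC\le G$ let~$\cC^\perp$ be the group of characters that are trivial on~$\cC$.
The orthogonality relations state that
\begin{equation}\label{e-orth}
   \sum_{g\in\cC}\inner{\chi,g}=\begin{cases}|\cC|,&\text{if }\chi\in\cC^\perp,\\ 0,&\text{otherwise,}\end{cases}
\end{equation}
and the same holds with the roles of~$G$ and~$\hat G$ exchanged.
A map~$f$ from~$G$ to a complex vector space has the \emph{Fourier transform}
$f^+(\chi):=\sum_{g\in G}\inner{\chi,g}f(g)$.

We write $\cP=P_1\mid\dots\mid P_M$ for a partition with the nonempty blocks~$P_m$, and $|\cP|=M$.
The notation $\cP\le\cQ$ means that each block of~$\cP$ lies in a block of~$\cQ$.

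\begin{defi}[\cite{BGO07,GL}]\label{D-Dual}
Let $\cP=P_1\mid\dots\mid P_M$ be a partition of~$G$.
Two characters $\chi,\chi'$ lie in the same block of the \emph{dual partition} $\wcP=Q_1\mid\dots\mid Q_L$ of~$\hat G$ if
and only if
\[
   \sum_{g\in P_m}\inner{\chi,g}=\sum_{g\in P_m}\inner{\chi',g}\quad\text{for }m=1,\dots,M.
\]
The common value of the $m$-th sum on~$Q_\ell$ is denoted by~$K_{\ell,m}$, and $K\in\C^{L\times M}$ is the
\emph{Krawtchouk matrix} of~$\cP$.
We call~$\cP$ \emph{reflexive} if $\wwcP=\cP$.
\end{defi}

The MacWilliams identity of \cite[Thm.~2.4]{GL} is the standard consequence of this definition.
Take a code $\cC\le\hat G$ with dual $\cC^\perp\le G$.
Summing $\inner{\chi,g}$ over $\cC\times P_m$ in the two possible orders gives
$|\cC|\,|\cC^\perp\cap P_m|=\sum_\ell|\cC\cap Q_\ell|\,K_{\ell,m}$.

\begin{rem}\label{R-Label}
Call a map~$f$ from~$G$ to a complex vector space a \emph{labeling} of~$\cP$ if it has a constant value~$v_m$ on each
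block~$P_m$ and $v_1,\dots,v_M$ are linearly independent.
In this case
\[
   f^+(\chi)=\sum_{m=1}^M\Big(\sum_{g\in P_m}\inner{\chi,g}\Big)v_m .
\]
Hence \emph{$\chi$ and~$\chi'$ lie in the same block of~$\wcP$ if and only if $f^+(\chi)=f^+(\chi')$.}
All our labels will be monomials.
\end{rem}

\section{The Reflexivity Criterion}\label{S-Refl}

In this section we prove \cite[Thm.~3.1]{GL}; an earlier version for association schemes is credited there to Honold.
The identity~\eqref{e-bK} below is, up to a sign, \cite[Prop.~3.4]{GL}, where it is recorded after the criterion.
Our observation is that it already contains the criterion, so that no spaces of functions need to be compared.

\begin{theo}\label{T-Crit}
Every partition~$\cP$ of~$G$ satisfies $|\cP|\le|\wcP|$ and $\wwcP\le\cP$.
It is reflexive if and only if $|\cP|=|\wcP|$.
\end{theo}

\begin{proof}
For $g\in G$ let $b(g)\in\C^L$ be the row vector with entries $\sum_{\chi\in Q_\ell}\inner{\chi,-g}$.
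These are the complex conjugates of the sums defining~$\wwcP$, so the blocks of~$\wwcP$ are the fibers of~$b$.
The $m$-th entry of $b(g)K$ is $\sum_{h\in P_m}\sum_{\chi\in\hat G}\inner{\chi,h-g}$, and thus orthogonality yields
\begin{equation}\label{e-bK}
   b(g)K=|G|\,e_m\quad\text{for }g\in P_m,
\end{equation}
where $e_1,\dots,e_M$ is the standard basis of~$\C^M$.

By~\eqref{e-bK} the map $\C^L\to\C^M,\ v\mapsto vK$, is surjective, whence $M\le L$.
Moreover, $b(g)$ determines the block of~$\cP$ containing~$g$, whence $\wwcP\le\cP$.
If $M=L$, the map is also injective.
Then the block of~$g$ determines~$b(g)$, and $\wwcP=\cP$.
Conversely, if $\wwcP=\cP$, then $|\cP|\le|\wcP|\le|\wwcP|=|\cP|$.
\end{proof}

\section{Symmetrized Partitions and Products}\label{S-Ind}

This section contains the proof of the main theorem.
Fix $n\ge1$.

\begin{defi}
Let $\cP=P_1\mid\dots\mid P_M$ be a partition of~$G$.
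For $g\in G^n$ put $\comp_\cP(g):=(s_1,\dots,s_M)$, where~$s_m$ is the number of indices~$i$ with $g_i\in P_m$.
The fibers of $\comp_\cP$ form the \emph{symmetrized partition}~$\Psym$ of~$G^n$.
\end{defi}

\begin{theo}\label{T-Symm}
If $\{0\}$ is a block of~$\cP$, then $\widehat{\Psym}=\wPsym$.
\end{theo}

\begin{proof}
Let $P_M=\{0\}$ and let~$\F$ be the field $\C(X_1,\dots,X_{M-1})$.
Define a labeling $f:G\to\F[T]$ of~$\cP$ by $f(0)=T$ and $f(g)=X_m$ for $g\in P_m$, $m<M$.
Since $\inner{\chi,0}=1$, Remark~\ref{R-Label} shows that
\[
   f^+(\chi)=T-r_\ell\quad\text{for }\chi\in Q_\ell,
\]
with pairwise distinct elements $r_1,\dots,r_L\in\F$, one for each block of $\wcP=Q_1\mid\dots\mid Q_L$.

For $g\in G^n$, the product $F(g):=f(g_1)\cdots f(g_n)$ is the monomial in $X_1,\dots,X_{M-1},T$ with exponent vector
$\comp_\cP(g)$.
Thus~$F$ is a labeling of~$\Psym$.
For $\chi\in\hat G^n$ with $\comp_{\wcP}(\chi)=(t_1,\dots,t_L)$ the distributive law gives
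\begin{equation}\label{e-roots}
   F^+(\chi)=\sum_{g\in G^n}\prod_{i=1}^n\inner{\chi_i,g_i}f(g_i)=\prod_{i=1}^nf^+(\chi_i)
   =\prod_{\ell=1}^L(T-r_\ell)^{t_\ell}.
\end{equation}
Here~$t_\ell$ is the multiplicity of~$r_\ell$ as a root of $F^+(\chi)\in\F[T]$.
Hence $F^+(\chi)=F^+(\chi')$ if and only if $\comp_{\wcP}(\chi)=\comp_{\wcP}(\chi')$.
By Remark~\ref{R-Label} this is the assertion.
\end{proof}

\begin{cor}
Let $\{0\}$ be a block of~$\cP$.
Then~$\Psym$ is reflexive if and only if~$\cP$ is, and in that case $\widehat{\Psym}$ is reflexive too.
\end{cor}

\begin{proof}
The partitions $\Psym$ and $\widehat{\Psym}=\wPsym$ have $\binom{n+M-1}{n}$ and $\binom{n+L-1}{n}$ blocks.
These numbers agree exactly when $M=L$, so Theorem~\ref{T-Crit} gives the equivalence.
Dualizing the identity that defines reflexivity shows that the dual of a reflexive partition is reflexive.
\end{proof}

The product in~\eqref{e-roots} is the familiar generating function of the multivariate Krawtchouk polynomials, see for
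instance Diaconis and Griffiths~\cite{DiGr}.
At $T=1$ it becomes the polynomial that is factored at the end of the appendix of~\cite{GL}.
The hypothesis on~$\{0\}$ serves only to make the factors monic in~$T$.

\begin{exa}
Let $|G|=q\ge2$.
For $\cP=G\setminus\{0\}\mid\{0\}$ the two roots are $-(q-1)X_1$ and~$X_1$, and~\eqref{e-roots} reads
$(T+(q-1)X_1)^{n-w}(T-X_1)^w$, where~$w$ is the Hamming weight of~$\chi$.
If instead~$\cP$ has the single block~$G$, then~$f^+$ vanishes at every $\chi\ne\veps$.
In this case $\widehat{\Psym}$ has two blocks while $\wPsym$ has $n+1$.
So the hypothesis cannot be omitted, as was noted in~\cite{GL}.
\end{exa}

For completeness we add \cite[Thm.~4.3]{GL}, with the original argument phrased in terms of labelings.
The blocks of a \emph{product partition} $\cP_1\times\dots\times\cP_n$ are the cartesian products of blocks of the~$\cP_i$.

\begin{prop}
For $i=1,\dots,n$ let~$\cP_i$ be a partition of~$G_i$ with $\{0\}$ as a block.
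Then the dual of $\cP_1\times\dots\times\cP_n$ is $\wcP_1\times\dots\times\wcP_n$.
In particular, the product is reflexive if all~$\cP_i$ are.
\end{prop}

\begin{proof}
Let~$f_i$ label the block~$\{0\}$ of~$\cP_i$ by~$1$ and the other blocks by indeterminates~$X_{i,m}$.
Then $F(g):=\prod_if_i(g_i)$ labels the product partition, and $F^+(\chi)=\prod_if_i^+(\chi_i)$.
All factors have constant term~$1$, so the $i$-th one is recovered by setting $X_{j,m}=0$ for all $j\ne i$.
Now apply Remark~\ref{R-Label}.
The last claim follows by counting blocks and using Theorem~\ref{T-Crit}.
\end{proof}

\section{Poset Partitions}\label{S-Poset}

In this section we apply Remark~\ref{R-Label} to the poset weights of Brualdi et al.~\cite{BGL95}.
Let $\cG=G_1\times\dots\times G_n$, where~$G_i$ has order $q_i\ge2$, and let $\bP=([n],\le)$ be a poset on
$[n]=\{1,\dots,n\}$.
An \emph{ideal} is a downward closed subset, and $\down S$ denotes the ideal generated by~$S$.
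The \emph{poset weight} of $g\in\cG$ is $\wt_\bP(g):=|\down\supp(g)|$, and its fibers form the partition~$\cP_\bP$.
The reversed order~$\bbP$ defines a partition~$\cP_{\bbP}$ of~$\hat\cG$ in the same way, where
$\supp(\chi):=\{i\mid\chi_i\ne\veps\}$.
We call~$\bP$ \emph{hierarchical} if there is a map $\lambda:[n]\to\N$ such that
$i<j\Longleftrightarrow\lambda(i)<\lambda(j)$.
The nonempty fibers of~$\lambda$ are the \emph{levels}.

\begin{theo}\label{T-Poset}
The following are equivalent.
\begin{itemize}
\item[(a)] $\cP_\bP$ is reflexive.
\item[(b)] $\widehat{\cP_\bP}=\cP_{\bbP}$.
\item[(c)] $\bP$ is hierarchical, and $q_i=q_j$ whenever~$i$ and~$j$ are on the same level.
\end{itemize}
\end{theo}

The equivalence of~(b) and~(c) is \cite[Thms.~6.6, 6.7]{GL} and extends results of Kim and Oh~\cite{KiOh05} and Pinheiro
and Firer~\cite{PiFi12} for fields.
That~(a) forces~$\bP$ to be hierarchical was conjectured in~\cite{GL}.
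The theorem as stated is due to Xu, Kan, and Han~\cite[Thm.~2.4]{XKH}, who also give a second proof of the conjecture using
association schemes.
From them we take the polynomial in~\eqref{e-Phi} and the idea that it varies strictly monotonically with an
ideal~\cite[Thm.~3.4]{XKH}.
In place of their signed expansion we use one whose terms are positive on $(0,1)$.
This makes the monotonicity evident and avoids any induction on the levels.

We need some notation.
A \emph{flag} is a chain of ideals $I_0\subset\dots\subset I_n$ with $|I_k|=k$.
Every ideal belongs to a flag, because one may keep removing a maximal element of the ideal or adding a minimal element of
its complement.
As every subset of~$[n]$ occurs as a support, both~$\cP_\bP$ and~$\cP_{\bbP}$ have $n+1$ blocks.
For $\chi\in\hat\cG$ let~$I(\chi)$ be the largest ideal of~$\bP$ disjoint from $\supp(\chi)$.
Every ideal is of this form, and
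\begin{equation}\label{e-dualwt}
   \wt_{\bbP}(\chi)=n-|I(\chi)|.
\end{equation}
For an ideal~$J$ let $\cG_J\le\cG$ be the subgroup of words supported in~$J$, let $q_J:=\prod_{j\in J}q_j$ be its order, and
let~$a(J)$ be the number of minimal elements of $[n]\setminus J$.

\begin{prop}\label{P-Phi}
For every $\chi\in\hat\cG$,
\begin{equation}\label{e-Phi}
   \sum_{g\in\cG}\inner{\chi,g}\,x^{\wt_\bP(g)}=\Phi_{I(\chi)}(x),\quad\text{where}\quad
   \Phi_I(x):=\sum_{\text{\rm ideals }J\subseteq I}q_J\,x^{|J|}(1-x)^{a(J)}.
\end{equation}
\end{prop}

\begin{proof}
Both sides are polynomials, so we may assume $0<x<1$.
Form a random set $S\subseteq[n]$ by including each element independently with probability~$x$, and let~$S^\circ$ be the
largest ideal contained in~$S$.
For an ideal~$J$ we have $S^\circ=J$ exactly when~$S$ contains~$J$ but no minimal element of $[n]\setminus J$.
This has probability $x^{|J|}(1-x)^{a(J)}$.
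A word~$g$ lies in $\cG_{S^\circ}$ exactly when $\down\supp(g)\subseteq S$, which has probability $x^{\wt_\bP(g)}$.
Therefore
\[
   x^{\wt_\bP(g)}=\sum_{\text{ideals }J\text{ with }g\in\cG_J}x^{|J|}(1-x)^{a(J)}.
\]
Multiply by $\inner{\chi,g}$ and sum over~$g$.
By~\eqref{e-orth}, the sum of~$\chi$ over~$\cG_J$ is~$q_J$ if $J\subseteq I(\chi)$ and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Poset}]
The map $g\mapsto x^{\wt_\bP(g)}$ is a labeling of~$\cP_\bP$.
So the blocks of $\widehat{\cP_\bP}$ are the fibers of $\chi\mapsto\Phi_{I(\chi)}$.
All terms of~$\Phi_I$ are positive at $x=1/2$, and thus $\Phi_I(1/2)$ increases strictly along every flag.
We show that each of (a), (b), (c) is equivalent to
\begin{itemize}
\item[(d)] $\Phi_I$ depends only on~$|I|$.
\end{itemize}

(d)$\,\Rightarrow\,$(b).
By monotonicity along a flag, different sizes give different polynomials.
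Now use~\eqref{e-dualwt}.

(b)$\,\Rightarrow\,$(a).
Both partitions have $n+1$ blocks, so Theorem~\ref{T-Crit} applies.

(a)$\,\Rightarrow\,$(d).
By Theorem~\ref{T-Crit} there are only $n+1$ distinct polynomials~$\Phi_I$.
Every flag therefore runs through all of them, in increasing order of their values at~$1/2$.
Hence~$\Phi_{I_k}$ is the same for all flags.

(c)$\,\Rightarrow\,$(d).
A nonempty ideal consists of a part of one level together with all lower levels.
So two ideals of equal size differ by a permutation within one level.
Such a permutation preserves the order and the numbers~$q_i$, and thus the two polynomials agree.

(d)$\,\Rightarrow\,$(c).
Let $i,j$ be incomparable and put $J:=\down\{i,j\}\setminus\{i,j\}$.
Then $J$, $J\cup\{i\}$, and $J\cup\{j\}$ are ideals.
The difference $\Phi_{J\cup\{i\}}-\Phi_J$ is the sum of the terms belonging to those ideals inside $J\cup\{i\}$ that
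contain~$i$.
The least of these ideals is~$\down i$, so the lowest-degree term of the difference is $q_{\down i}\,x^{|\down i|}$.
The same holds for~$j$, and~(d) yields
\begin{equation}\label{e-incomp}
   |\down i|=|\down j|\quad\text{and}\quad q_{\down i}=q_{\down j}\qquad\text{for all incomparable }i,j.
\end{equation}
Put $\lambda(i):=|\down i|$.
Clearly $i<j$ implies $\lambda(i)<\lambda(j)$.
Conversely, if $\lambda(i)<\lambda(j)$, then $i,j$ are comparable by~\eqref{e-incomp}, and so $i<j$.
Thus~$\bP$ is hierarchical.
Finally, distinct elements $i,j$ of one level are incomparable and have the same elements strictly below them.
Hence $q_{\down i}=q_{\down j}$ gives $q_i=q_j$.
\end{proof}

\end{document}
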